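\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Hamiltonicity of the $k$-out Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q^n(k)$ be the random subgraph of the $n$-cube in which every vertex picks $k$ of its edges, uniformly and independently. Anastos showed that $Q^n(k)$ becomes connected at $k=k_0+O(1)$, where $k_0=\log_2n-2\log_2\log_2n$. We prove that, for every $\eps>0$, if $k\ge(1+\eps)\log_2n$ then w.h.p.\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} $Q^n(k)$ has a Hamilton cycle. If $k\le k_0-1$ then w.h.p.\ it does not even have a perfect matching. Hence connectivity, perfect matchings and Hamiltonicity share the sharp threshold $\log_2n$. At this threshold the average degree is doubly logarithmic in the number of vertices. Earlier results on Hamilton cycles in random subgraphs of the cube require average degree linear in $n$.
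\end{abstract}

\section{Introduction}

The $n$-cube $Q^n$ has vertex set $V=\{0,1\}^n$, and its edges are the pairs that disagree in a single coordinate. For $1\le k\le n$, let every vertex pick a uniformly random set of $k$ of its edges, independently of the other vertices. The picked edges form the $k$-out hypercube $Q^n(k)$. We determine asymptotically the value of $k$ at which this graph becomes Hamiltonian.

Most of what is known about random subgraphs of the cube concerns $G(Q^n,p)$, where each edge is kept independently with probability $p$. The threshold is $p=1/2$ both for connectivity, by Burtin \cite{Bu}, and for perfect matchings, by Bollob\'as \cite{Bo}. Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus \cite{CEGKO} solved a long-standing problem by proving the same for Hamiltonicity, together with the hitting time version. In the sparse range, Anastos, Diskin, Erde, Kang, Krivelevich and Lichev \cite{ADEKKL} found a nearly spanning cycle when $pn$ is large. Anastos \cite{An2} found a cycle of linear length when $pn\ge1+\eps$.

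In $G(Q^n,p)$ a Hamilton cycle has to wait for the last vertex of degree less than two, and by then the average degree is about $n/2$. The $k$-out model has no such vertices for $k\ge2$. It therefore lets us ask how sparse a random subgraph can be and still contain a spanning cycle.

When the host is a complete graph, the $k$-out graph is w.h.p.\ connected for $k=2$ \cite{FF}. It then also has a perfect matching if its order is even \cite{Fr}, and Bohman and Frieze \cite{BF} showed that it is Hamiltonian for $k=3$. Frieze and Johansson \cite{FJ} proved that a large constant $k$ gives a Hamilton cycle in hosts of minimum degree at least $(1/2+\eps)$ times their order. The results of \cite{HKTZZ,CC} for arbitrary hosts concern the component structure. For the cube, Anastos \cite{An} showed that no constant $k$ suffices even for connectivity. With
\[
k_0=\log_2n-2\log_2\log_2n,
\]
he proved that w.h.p.\ $Q^n(k)$ is disconnected for $k\le\lfloor k_0\rfloor$ and connected for $k\ge\lceil k_0\rceil+1$. We prove the following two theorems, of which the second is the main one.

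\begin{thm}\label{lower}
If $k\le k_0-1$ then w.h.p.\ $Q^n(k)$ has no perfect matching, and hence no Hamilton cycle.
\end{thm}

\begin{thm}\label{main}
Let $\eps>0$ be fixed. If $k\ge(1+\eps)\log_2n$ then w.h.p.\ $Q^n(k)$ has a Hamilton cycle, and hence a perfect matching.
\end{thm}

To our knowledge, neither property was known for any $k=o(n)$. At the threshold $Q^n(k)$ has average degree $O(\log\log|V|)$, almost no vertex lies on a $4$-cycle, and some bisections have only $O(k/n)$ edges per vertex. So the tilings by small subcubes used in \cite{CEGKO} are not available. The Hamiltonicity theorems for expanders do not apply either: \cite{DMMPS} needs expansion by a constant factor, and \cite{BJ} needs nearly equal degrees that are a large power of $\log|V|$.

Our proof gives every vertex a \emph{time}, read from a Gray code, on a cycle of about $n^{50}$ times. We construct a spanning linear forest whose paths move forward in time. We complete it to a $2$-factor by matching, at each time, the paths that end to the paths that begin. Every cycle then has to pass through a long common window of times. We choose the matchings in this window one after another and force rare $4$-cycles into them. Any given group of paths meets such a $4$-cycle with only inverse polynomial probability at each time, but the window is long enough for all groups to merge.

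Several ingredients have earlier sources. Joining the cycles of a $2$-factor by exchanging pairs of edges goes back to Karp's patching \cite{Ka}. The cyclic labelling in Lemma \ref{cover} follows Alon \cite{Al}. Lemma \ref{clusters} is a shattering argument in the style of Beck \cite{Be}. The appendix uses Sapozhenko's idea of approximating a set from a sparse sample (see \cite{Ga}).

Section 2 contains notation and tools, and Section 3 proves Theorem \ref{lower}. In Section 4 we build an almost spanning linear forest, and in Section 5 we make it spanning. Section 6 completes the proof of Theorem \ref{main}, and Section 7 has some remarks. A lemma on perfect matchings is proved in the appendix.

\section{Notation and Preliminaries}

We identify $V$ with $\mathbb F_2^n$. The edge $\{v,v+e_i\}$ has \emph{direction} $i$. Neighbours, distances, balls and connected sets refer to the cube, and not to the random subgraph. An \emph{arc} is a directed edge, and randomly chosen arcs are counted with multiplicity. A \emph{linear forest} is a union of vertex-disjoint paths.

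Fix $\eps\in(0,1]$, let $n$ be large, and put
\[
L=\log_2n,\qquad \delta=(\log\log\log n)^{-1/2},\qquad \beta=(\log\log n)^{-1/2},\qquad \eta=L^{-1/100},
\]
\[
\gamma=10^{-3},\qquad k'=\lfloor\eps L/10\rfloor,\qquad d=\lfloor\delta k'/4\rfloor,\qquad h=\lfloor\delta n\rfloor .
\]
These values are chosen so that, for all constants $c,C>0$,
\begin{equation}\label{par}
(C\delta)^{cL}=n^{-\omega(1)},\qquad (C\beta)^{cd}=n^{-\omega(1)},\qquad (C\eta/\beta)^{c\beta h}=e^{-\omega(n)} .
\end{equation}

We use Hall's theorem, the max-flow min-cut theorem with integrality, the Lov\'asz local lemma (see \cite{AS}), and the next four standard facts.

\begin{lem}[Chernoff and Hoeffding bounds]\label{chernoff}
Let $Y_1,Y_2,\dots$ be independent indicators and let $Y=\sum Y_i$ have mean at most $\mu$. For $x>0$,
\[
\P(Y\ge x)\le(e\mu/x)^x,\qquad \P(Y\le\E Y-x)\le e^{-x^2/2\mu}.
\]
The first bound also holds without independence if $\P(Y_i=1\mid Y_1,\dots,Y_{i-1})\le p_i$ and $\sum p_i\le\mu$. In the independent case, $\sum a_iY_i$ deviates from its mean by $x$ or more with probability at most $2\exp(-2x^2/\sum a_i^2)$.
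\end{lem}

\begin{lem}[Harper \cite{Ha}]\label{iso}
A set of $u$ vertices of $Q^r$ spans at most $\frac u2\log_2u$ edges. Equivalently, at least $u\log_2(2^r/u)$ edges leave it.
\end{lem}

\begin{lem}[see \cite{BFM}]\label{trees}
In a graph of maximum degree $\Delta$, a vertex lies in at most $(e\Delta)^s$ connected sets of size $s$.
\end{lem}

\begin{lem}[Mendelsohn and Dulmage \cite{MD}]\label{md}
Let $S$ and $T$ lie on opposite sides of a bipartite graph. If one matching covers $S$ and another covers $T$, then their union contains a matching that covers $S\cup T$.
\end{lem}

The following deterministic lemma will cover the exceptional vertices.

\begin{lem}\label{cover}
Let $\theta\in(0,1]$ and let $\kappa$ be large in terms of $\theta$. Let $D$ be a finite digraph with bipartite underlying graph, and let $W\subset V(D)$. Suppose that each vertex of $W$ has $\kappa$ out-neighbours, the other vertices have none, and each vertex has at most $(1-\theta)\kappa$ in-neighbours. Then the underlying graph contains a linear forest in which every vertex of $W$ has degree two.
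\end{lem}

\begin{proof}
Let $M=\lceil16/\theta^2\rceil$. Assign the vertices independently to classes $V_i,S_i$, $i\in\mathbb Z_M$, where each $V_i$ has probability $(1-\theta/4)/M$ and each $S_i$ has probability $\theta/4M$. We want the following for every class, of probability $p$ say: each vertex of $W$ has at least $(1-\theta/4)p\kappa$ out-neighbours in it, and each vertex has at most $(1-3\theta/4)p\kappa$ in-neighbours in it. Each requirement fails with probability $e^{-\Omega(\kappa)}$ and depends on $O(\kappa^2)$ others. By the local lemma we may assume that all of them hold. Counting arcs and applying Hall's theorem now gives:
\begin{itemize}
\item[($*$)] If $X,Y$ are unions of classes with total probabilities $x\le(1+\theta/2)y$, then $W\cap X$ has an injection into $Y$ along arcs.
\end{itemize}
By ($*$) and Lemma \ref{md}, there is a matching between $V_{i-1}\cup S_i$ and $V_i$ that covers all vertices of $W$ on both sides. Orient it towards $V_i$, and take the union over $i$. We obtain disjoint directed paths and cycles. Each vertex of $S=\bigcup S_i$ begins a path, possibly a trivial one. The vertices of $W\cap S$ have degree one, and those of $W\setminus S$ have degree two.

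Delete from each cycle one edge between $V_{M-1}$ and $V_0$, and let $T$ be the set of ends of the deleted edges. By ($*$), the set $W\cap(S\cup T)\subset S\cup V_{M-1}\cup V_0$ has an injection into $S$ along arcs. Apply Lemma \ref{md} to the two sides of the bipartition of $D$. This gives a matching inside $S\cup T$ that covers $W\cap(S\cup T)$ and whose edges all meet $S$. Add it. A path that begins in $S$ has no other vertex in $S\cup T$, so it meets at most one added edge. Hence the added edges are new and lie on no cycle.
\end{proof}

Let $\Av$ be the averaging operator on $Q^h$, so that $\Av f(v)$ is the mean of $f$ over the neighbours of $v$. Every entry of $\Av^{16}$ is $O(h^{-8})$. Therefore
\begin{equation}\label{smooth}
\Av^{16}\one_Y\le n^{-4}\quad\text{if every ball of radius $16$ contains at most $n^3$ vertices of $Y$.}
\end{equation}
The next lemma is proved in the appendix. The set $A$ in it may depend on the arcs.

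\begin{lem}\label{matching}
Let $A_0$ contain each vertex of $Q^h$ independently with probability $1-\eta$. Independently, let every vertex choose $d$ independent uniformly random arcs out of it. With probability $1-o(2^{-n})$ we have
\begin{equation}\label{flat}
|\Av^{16}\one_{A_0}-(1-\eta)|\le n^{-3}\quad\text{everywhere,}
\end{equation}
and every $A\subset V(Q^h)$ with the following properties has a perfect matching made of chosen arcs.
\begin{enumerate}[(i)]
\item $A$ has equally many even and odd vertices.
\item Every ball of radius $16$ contains at most $n^3$ vertices of $A\triangle A_0$.
\item Every vertex of $A$ has at least $d/2$ arcs into $A$.
\item Every connected $Z\subset A$ with $|Z|\le n$ spans at most $\gamma d|Z|$ arcs.
\end{enumerate}
\end{lem}

\section{Perfect Matchings in $Q^n(k)$ -- The Lower Bound}

\begin{proof}[Proof of Theorem \ref{lower}]
Take a subcube $C$ of dimension $k+1$ and an odd vertex $w\in C$. Let $S$ be the set of even vertices of $C$, and let $T$ be the set of its odd vertices other than $w$. Then $|S|=2^k>|T|$. Consider the event that every vertex of $S$ picks only edges to $T$, and no vertex outside $T$ picks an edge to $S$. This event rules out a perfect matching.

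Every vertex of $S$ has at least $k$ neighbours in $T$, and every vertex outside $C$ has at most one neighbour in $C$. The vertex $w$ avoids $S$ with probability at least $1/2$. Since $k2^k\le n/2L$, the event has probability at least
\[
\tfrac12\,n^{-k2^k}(1-k/n)^{n2^k}\ge2^{-n/2-o(n)} .
\]
There are $2^{n-o(n)}$ such subcubes at pairwise distance at least three. Their events are independent, so w.h.p.\ one of them occurs.
\end{proof}

\section{An Almost Spanning Linear Forest}

\subsection{Times and arcs}

Let $q_1=\lceil L^{1/10}\rceil$, $q_2=\lceil50L\rceil$, $q_3=\lceil L^{1/5}\rceil$ and $q=q_1+q_2+q_3$. Partition $[n]$ into blocks $H,N,D_1,\dots,D_q$ as follows. The blocks $H$ and $N$ have size $h$. The blocks $D_{q_1+1},\dots,D_{q_1+q_2}$ have size $\lfloor h/q_2\rfloor$ and are called \emph{narrow}. The other $D_j$ share the remaining coordinates as equally as possible and are called \emph{wide}. For a block $D$, let $\pi_D(v)$ be the sum modulo $2$ of the coordinates of $v$ in $D$.

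Let $m=2^q=n^{50+o(1)}$, and let $g(0),\dots,g(m-1)$ be the reflected Gray code on $\mathbb F_2^q$. Thus $g(0)=0$, and $g(t+1)=g(t)+e_{j(t)}$ for $t\in\mathbb Z_m$. Here $2^{j(t)-1}$ is the largest power of two dividing $t+1$, except that $j(m-1)=q$. Put $m'=2^{q_1+q_2}\ge n^{50}$ and $I=\{0,\dots,m'-1\}$. The code has the following properties.
\begin{itemize}
\item The weight of $g(t)$ has the parity of $t$.
\item Each value of $j(t)$ occurs a positive even number of times.
\item If $D_{j(t)}$ is narrow, then $t$ is odd and the first $q_1-1$ entries of $g(t)$ and $g(t+1)$ vanish.
\item The last $q_3$ entries of $g(t)$ vanish exactly when $t\in I$.
\end{itemize}

\begin{defn}
The \emph{parity vector} of $v$ is $(\pi_{D_1}(v),\dots,\pi_{D_q}(v))$. The \emph{time} $\tau(v)$ is the $t\in\{0,\dots,m-1\}$ for which this vector is $g(t)$. The \emph{type} of $v$ is \emph{initial} if $\tau(v)+\pi_H(v)$ is even, and \emph{terminal} otherwise.
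\end{defn}

An edge with direction in $N$ preserves time and type. An edge with direction in $H$ preserves time and changes type. We use four families of subcubes:
\begin{center}
\begin{tabular}{ll}
\emph{units}: only $H$ varies; & \emph{layers}: all coordinates but $H$ vary;\\
\emph{cells}: only $H\cup N$ varies; & \emph{sheets}: all coordinates but $H\cup N$ vary.
\end{tabular}
\end{center}
All vertices of a cell have the same time. The vertices of a unit lie in distinct layers, and its two parity classes are its initial and its terminal vertices.

Every vertex independently chooses
\begin{itemize}
\item a uniformly random set of $\lceil(1+\eps/2)L\rceil$ distinct \emph{main arcs};
\item three \emph{lists}, each of $k'$ independent uniformly random arcs;
\item three independent uniformly random \emph{extra arcs}.
\end{itemize}
Let $G$ be the graph formed by all these arcs. A vertex chooses at most $(1+\eps)L$ edges, and the law of its choice is invariant under permutations of the directions. So we may couple $G\subset Q^n(k)$, and it suffices to show that w.h.p.\ $G$ is Hamiltonian.

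A vertex is \emph{rich} if its first list has at least $d$ entries with direction in $H$, at least $2d$ in $N$, and at least $\lfloor\sqrt L\rfloor$ in each wide block. Otherwise it is \emph{poor}, which has probability at most $L^{-10}$. Taking the first such entries, a rich vertex gets $d$ \emph{$H$-arcs}, $d$ \emph{$N$-arcs}, $d$ further arcs with direction in $N$, called \emph{reserve arcs}, and $\lfloor\sqrt L\rfloor$ \emph{$D_j$-arcs} for each wide $D_j$. We give each poor vertex fictitious random arcs of the same kinds, which will never be used as edges. Then all these arcs are uniform in their blocks, mutually independent, and independent of which vertices are rich.

\subsection{Generation of the forest $F_0$}

Steps 1--3 are carried out in each sheet separately.

\medskip\noindent\textbf{Step 1: bridges.}
From each initial vertex, of time $t$ say, follow first extra arcs for three steps. Suppose that this gives four distinct rich vertices, the second edge has direction in $D_{j(t)}$, and the first and third edges have directions in a common block $D_i$. Then mark the path with probability $n^{-20}$. A marked path is a \emph{bridge} if no other marked path in the sheet starts within distance $8$ of its start. A bridge leads from time $t$ to time $t+1$. Every path with four vertices and such directions is a bridge with probability at least $n^{-24}$. Distinct bridges in a sheet are at distance at least $3$, and a vertex lies on a bridge with probability at most $n^{-16}$.

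\medskip\noindent\textbf{Step 2: triples.}
Treat the poor vertices in random order. Call a vertex \emph{free} if it is rich, lies on no bridge, and is not reached by an arc of wide direction from the second list of a poor vertex treated earlier. For a poor vertex $v$, take the first two arcs of its second list that have distinct directions in one wide block and lead to free vertices $u,w$. The path $uvw$ is a \emph{triple}. Its ends have the same time and type. If there are no such arcs, $v$ \emph{fails}. A vertex is poor or on a triple with probability at most $L^{-8}$.

\medskip\noindent\textbf{Step 3: links.}
For each time $t$ whose vertices are initial in the sheet, we define \emph{candidates}, which are paths from time $t$ to time $t+1$.

If $D_{j(t)}$ is wide, the candidates are the $D_{j(t)}$-arcs of the vertices of time $t$. Put $K=\lfloor\sqrt L\rfloor$.

If $D_{j(t)}$ is narrow, let $\sigma=L^{-1/20}$ and consider each vertex $u$ with parity vector $g(t)+e_j$, where $j<q_1$. This vector determines $t$ and $j$. The third list of $u$ meets $D_{j(t)}$ with probability $\Omega(\delta)\gg\sigma$. So we may give $u$, with probability exactly $\sigma$, a uniformly random arc $uu'$ of $G$ with direction in $D_{j(t)}$. If this happens, let $ux$ and $u'x'$ be the first $D_j$-arcs of $u$ and $u'$. Then $xuu'x'$ is a candidate. Put $K=(q_1-1)\sigma$.

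In both cases $K\ge L^{1/20}/2$, and the number of candidates with a given end has mean $K$ and variance at most $2K$. Indeed, it is constant or a sum of independent indicators, except at $x'$ in the narrow case. There it is a sum of independent terms, one for each $u'$, whose second moments add up to at most $(q_1-1)(\sigma+\sigma^2)$.

A candidate is \emph{clean} if none of its vertices is poor, lies on a bridge or a triple, or is an inner vertex of another candidate. Condition on the presence of a given candidate. It is then clean with probability $1-O(\sigma)$. By Chebyshev's inequality, with probability $1-O(K^{-1/3})$ both of its ends are ends of at most $K+K^{2/3}$ candidates. Give weight $1/(K+K^{2/3})$ to each candidate with these two properties. This is a fractional matching between times $t$ and $t+1$, whose expected weight at a vertex is $1-O(\sigma+K^{-1/3})=1-o(\eta)$.

Choose a uniformly random maximum matching of clean candidates. Fractional matchings in bipartite graphs are no larger than maximum matchings, so it covers an expected $1-o(\eta)$ fraction of the vertices of time $t$. Delete its members independently, with a probability that depends only on $t$. The remaining members and the bridges are the \emph{links}. They are vertex-disjoint paths of $G$. The construction is invariant under translations that preserve parity vectors. We may therefore choose the deletion probability so that every vertex is an end of a link with probability exactly $1-\eta$.

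\medskip\noindent\textbf{Step 4: the remaining vertices.}
Partition $V$ into \emph{pieces}: the triples, and all other vertices as single-vertex paths. Consider each piece that is not on a link and is not a failed poor vertex. Choose one of its ends at random and call it the \emph{foot} of the piece. Treat the feet in random order. Call a vertex \emph{available} if it is an end of a link other than a bridge and no foot has yet been joined to it. Join each foot along the first of its $N$-arcs that leads to an available vertex. If there is none, the foot and its piece \emph{fail}.

\medskip
Let $F_0$ consist of the links together with the pieces joined to them. Each path of $F_0$ has at most $10$ vertices, and it leads from an initial vertex of some time $t$ to a terminal vertex of time $t+1$. Let $A_0$ be the set of ends of these paths. All of them are rich. The paths of $F_0$ and the failed pieces will be called \emph{strings}. The strings partition $V$.

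Distinct layers are treated independently. Within a layer, the construction is invariant under translations that preserve parity vectors and under permutations of $N$. Each link gives one path with the same end times. Hence \emph{the vertices of a unit belong to $A_0$ independently, each with probability exactly $1-\eta$.} The main arcs, $H$-arcs, reserve arcs and the last two extra arcs are independent of $F_0$.

An $H$-neighbour or $N$-neighbour is a neighbour along a direction in that block.

\begin{lem}\label{good}
With probability $1-e^{-\omega(n)}$ the following event $\mathcal G$ occurs. Every vertex has
\begin{enumerate}[(a)]
\item at most $\beta n$ neighbours in its sheet that are not free, throughout Step 2;
\item at most $\beta h$ unavailable $N$-neighbours, throughout Step 4;
\item at most $\beta h$ $H$-neighbours outside $A_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a vertex $z$. By Lemma \ref{chernoff} and \eqref{par}, each estimate below fails with probability $e^{-\omega(n)}$, so we may take a union bound over $z$.

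(a) At most $\beta n/3$ neighbours of $z$ are poor, and at most four lie on bridges of its sheet. At most $n^2L^{-9}$ poor vertices are at distance two from $z$. Each arc of their second lists reaches a neighbour of $z$ with probability $2/n$. So at most $\beta n/3$ of these arcs do, and $z$ itself contributes at most $k'$.

(b) Vertices that differ only in $N$ lie in distinct sheets. So initially at most $\beta h/2$ $N$-neighbours of $z$ are unavailable, and at most $2\eta h^2$ feet differ from $z$ in exactly two coordinates of $N$ and nowhere else. Stop Step 4 when (b) first fails at some vertex. Until then, each of these feet takes an $N$-neighbour of $z$ with conditional probability at most $4/h$. So at most $\beta h/3$ of them do, and $z$ itself takes at most one.

(c) The number in question is binomial with mean $\eta h$.
\end{proof}

\section{Covering the Exceptional Vertices}

\subsection{The exceptional set}

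Call a vertex \emph{heavy} if more than $\eps L/4$ of its main arcs lead to vertices that lie on triples or have time in $I$. The \emph{seeds} are the vertices of four kinds:
\begin{enumerate}[(1)]
\item failed poor vertices;
\item failed feet;
\item heavy vertices;
\item vertices with at least $d/10$ $H$-arcs, or at least $d/10$ reserve arcs, that lead outside $A_0$.
\end{enumerate}

\begin{lem}\label{seeds}
There is $p=n^{-\omega(1)}$ such that, for each kind and each $S\subset V$, the probability that $\mathcal G$ occurs and all vertices of $S$ are seeds of that kind is at most $p^{|S|}$.
\end{lem}

\begin{proof}
We bound the conditional probability for each vertex at the moment when its relevant arcs are revealed, assuming that the bounds in $\mathcal G$ hold so far. The lemma then follows from \eqref{par}.

For (1), call an entry of the second list wasted if its direction is not wide, it leads to a vertex that is not free, or it repeats an earlier entry. This has conditional probability at most $4\delta$. A vertex fails only if at most $q_1+q_3$ entries are not wasted, which has probability at most $2^{k'}(4\delta)^{k'/2}$.

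For (2) the bound is $\beta^d$. For (4) it is $2^{d+1}\beta^{d/10}$, because available vertices belong to $A_0$.

For (3), note that at most one of the last $q_3$ blocks can lead from a given vertex to a time in $I$. The other blocks contain at most $(3\delta+2L^{-1/10})n$ directions in all. With Lemma \ref{good}(a), at most $4\delta n$ neighbours lie on triples or have time in $I$. The bound is therefore $2^{2L}(4\delta)^{\eps L/4}$.
\end{proof}

For $v\in V$ we define three sets.
\begin{itemize}
\item $W(v)$ is the union of the piece containing $v$ and, if $v$ is heavy, the pieces containing its main out-neighbours.
\item $B(v)$ is the union of the strings that contain a vertex of $W(v)$ or a main out-neighbour of one.
\item $X(v)$ consists of $B(v)$ and all vertices reached from $B(v)$ by a reserve arc.
\end{itemize}
The set $X(v)$ has at most $L^4$ vertices, all within distance $14$ of $v$. For $R\subset V$, let $W(R)$, $B(R)$ and $X(R)$ be the unions of these sets over $v\in R$.

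Start with $R=\emptyset$ and add the seeds one at a time. Then apply the following rules for as long as possible.
\begin{enumerate}[(R1)]
\item Add a vertex if it has at least $d/10$ reserve arcs into $B(R)$, or at least $d/10$ $H$-arcs into $X(R)$, or at least $\beta h$ $H$-neighbours in $X(R)$.
\item Add a connected set $Z$ that is disjoint from $R$ and has $|Z|\le n$, if it spans more than $\gamma d|Z|$ $H$-arcs or more than $\gamma d|Z|$ reserve arcs.
\end{enumerate}
A \emph{$\rho$-cluster} is a component of the graph on $R$ that joins vertices at distance at most $\rho$.

\begin{lem}\label{clusters}
For every fixed $\rho\ge100$, w.h.p.\ every $\rho$-cluster of the final set $R$ has at most $n^2$ vertices.
\end{lem}

\begin{proof}
Suppose not, and let $R'$ be the first cluster to have size $s>n^2$ during the process. A step adds at most $n$ vertices, so $s\le n^{\rho+4}$. Let
\begin{itemize}
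\item $s_0$ be the number of seeds in $R'$;
\item $a_1$ be the number of reserve arcs from $R'$ to $B(R')$;
\item $a_2$ be the number of $H$-arcs from $R'$ to $X(R')$;
\item $a_3$ be the number of adjacent pairs in $R'\times X(R')$.
\end{itemize}
A vertex added by a rule was added because of vertices of $R$ in its own cluster. Hence
\begin{equation}\label{count}
s\le s_0+\frac{a_1+a_2}{\gamma d}+\frac{a_3}{\beta h}.
\end{equation}
By Lemma \ref{iso}, $a_3\le sL^6$, so the last term is $o(s)$.

By Lemma \ref{trees} there are at most $2^nn^{O(s)}=n^{O(s)}$ possibilities for $R'$. Fix one. By Lemma \ref{seeds}, the probability that $\mathcal G$ occurs and $s_0\ge s/2$ is at most $4\cdot2^sp^{s/8}=n^{-\omega(s)}$. The set $B(R')$ is independent of the reserve arcs, and $X(R')$ is independent of the $H$-arcs. Given the relevant set, $a_1$ and $a_2$ have mean at most $dsL^6/h$. So each reaches $\gamma ds/5$ with probability $n^{-\omega(s)}$. Thus w.h.p.\ no $R'$ satisfies \eqref{count}.
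\end{proof}

From now on $R$ is the final set, and $W=W(R)$, $B=B(R)$, $X=X(R)$. Vertices of $X$ at distance at most $\rho-28$ come from the same $\rho$-cluster. Thus w.h.p.
\begin{enumerate}[(X1)]
\item every ball of radius $16$ meets $X$ in at most $n^2L^4$ vertices, and every connected subset of $X$ has at most $n^2L^4$ vertices;
\item every unit contains at most $n^{-\omega(1)}2^h$ vertices of $X$.
\end{enumerate}
For (X2), average the bound $n^2L^4$ over the balls of radius $\lfloor\rho/3\rfloor$ centred in the unit, and recall that $\rho$ is arbitrary. We also have w.h.p.
\begin{enumerate}[(X3)]
\item[(X3)] no connected set of size $u\in(n,n^3]$ spans $4u$ main arcs or $4u$ reserve arcs.
\end{enumerate}
Indeed, there are at most $(2en)^u$ such sets. By Lemma \ref{iso}, each has the stated property with probability at most $(L^{O(1)}/n)^{4u}$.

\subsection{The construction of a spanning linear forest}

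\begin{defn}
A spanning linear forest of $G$ with oriented paths is \emph{admissible} if each of its paths has the following properties.
\begin{itemize}
\item It leads from an initial vertex to a terminal vertex of a different time. Both ends are rich and lie outside $R$.
\item Let it lead from time $t$ to time $t+a$ in $\mathbb Z_m$, where $1\le a<m$. We call $a$ its \emph{advance}, and we call the path \emph{current} at the times $t+1,\dots,t+a$. If it is current at a time in $\{1,\dots,m'-1\}$, then $a\le3$.
\end{itemize}
\end{defn}

\begin{lem}\label{spanning}
W.h.p.\ there is an admissible forest $F_1$ that contains every path of $F_0$ disjoint from $X$ as a component, and whose set of ends agrees with $A_0$ outside $X$.
\end{lem}

\begin{proof}
Call a vertex \emph{plain} if it is rich, lies on no triple, and has time outside $I$. Every $v\in W$ has at least $(1+\eps/4)L$ main out-neighbours that are plain or in $W$. For heavy $v$ this holds because $v\in R$. For other $v$ it holds because a poor vertex that lies on no triple is a seed. Keep $2\kappa$ such arcs at each $v\in W$, where $\kappa=\lfloor(1+\eps/4)L/2\rfloor$. Put $c=\lfloor(1-\eps/10)\kappa\rfloor$, so that $c\ge L/2$.

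Let $S\subset W$ and $T\subset V$ lie in opposite parity classes. The kept arcs from $S$ to $T$ are distinct edges and lie inside $X$. A component of the graph they form, with $u$ vertices, has at most $uL/2$ edges. This follows from Lemma \ref{iso} if $u\le n$, and from (X1) and (X3) otherwise. So there are at most $\kappa|S|+c|T|$ kept arcs from $S$ to $T$. This is the cut condition for selecting $\kappa$ of the $2\kappa$ arcs at each vertex of $W$ so that all in-degrees are at most $c$. Make such a selection and apply Lemma \ref{cover}. After discarding isolated vertices, we obtain a linear forest $\Phi$ inside $B$. Every vertex of $W$ has degree two in $\Phi$, and all other vertices of $\Phi$ are plain.

Discard the strings contained in $B$. They include all failed pieces. The set $W$ is a union of pieces, so $B$ is partitioned into the paths of $\Phi$ and the pieces in $B$ that avoid $\Phi$. Let $Y$ be the set of ends of all these paths and pieces. The vertices of $Y$ are rich and lie outside $R$. By the definition of seeds and by (R1), each of them has at least $d/2$ reserve arcs into $A_0\setminus B$.

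These arcs contain an injection $\varphi:Y\to A_0\setminus B$. Otherwise Hall's theorem gives a connected set $Z\subset X\setminus R$ that spans at least $d|Z|/4$ reserve arcs, contrary to (R2), (X1) and (X3). Note that $\varphi(y)$ has the same time and type as $y$.

For each of the remaining pieces in $B$, join one end $y$ to $\varphi(y)$. This extends a path of $F_0$ without changing the times and types of its ends.

Now take a path of $\Phi$, and orient it from $y$ to $y'$ so that $m'\le\tau(y)\le\tau(y')\le m-1$. If the two times are equal and the types differ, let $y$ be the terminal end. If $y$ is terminal, join $\varphi(y)$ to $y$. If $y'$ is initial, join $y'$ to $\varphi(y')$.

Consider a resulting component that contains a path of $\Phi$. It alternates between paths of $\Phi$ and paths of $F_0$, possibly with a piece at either end. No path of $\Phi$ has an end with time in $I$. So the times of the successive ends never decrease and stay in $[m'-1,m]$, where $m$ stands for $0$. The component contains a link or has $\tau(y)<\tau(y')$. It is therefore a path with positive advance, and it is not current at any time in $\{1,\dots,m'-1\}$. All other paths have advance one.
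\end{proof}

\section{Hamiltonicity of $Q^n(k)$}

\subsection{Balancing the units}

We want to match the terminal ends to the initial ends inside each unit. We first make their numbers equal.

\begin{lem}\label{balance}
W.h.p.\ there is an admissible forest $F_2$ with the following properties.
\begin{enumerate}[(a)]
\item Every unit contains equally many initial and terminal ends.
\item The set of ends differs from $A_0$ only in $X$ and in a set $X'\subset V\setminus X$ that has at most two vertices in each ball of radius $16$.
\item For every $t$, the bridges that are components of $F_2$ define a connected bipartite graph on the cells of times $t$ and $t+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify the units with the points $z\in\mathbb F_2^{[n]\setminus H}$. Let $b(z)$ be the number of terminal ends of $F_1$ in $z$ minus the number of initial ends. By Lemma \ref{chernoff} and (X2), w.h.p.\ $\max|b|\le n^{-\omega(1)}2^h$.

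For $\nu\in\{0,1\}$, let $\mathcal U_\nu$ be the set of units with $\pi_N=\nu$. We claim that $b$ sums to zero over $\mathcal U_\nu$. The weight of a vertex is congruent modulo $2$ to $\tau+\pi_H+\pi_N$. So the initial ends in $\mathcal U_\nu$ are exactly the vertices of parity $\nu$ with no predecessor in $F_1$. The terminal ends in $\mathcal U_\nu$ are exactly the vertices of parity $\nu+1$ with no successor. The edges of $F_1$ pair off the other vertices of these two parities, which proves the claim.

We use two kinds of \emph{moves} at a vertex $v$, lying in the unit $z$.
\begin{enumerate}[(M1)]
\item Suppose that $v\in A_0$ is terminal of time $t$, and its second extra arc leads to $v+e_i\in A_0$ with $i\in D_{j(t)}$. Add this edge. Two paths become one path of advance three, and one unit of $b$ passes from $z$ to $z+e_i$.
\item Suppose that $v$ is an initial single-vertex piece joined in Step 4 to $v+e_a$, and its second extra arc leads to $v+e_{a'}\in A_0$ with $a'\in N$. Join $v$ to $v+e_{a'}$ instead. One unit of $b$ passes from $z+e_a$ to $z+e_{a'}$.
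\end{enumerate}
Let $\mathcal D$ be the digraph on the units with all arcs $z\to z+e_i$ for $i\in D_{j(\tau(z))}$, and all arcs $z+e_a\to z+e_{a'}$ for distinct $a,a'\in N$.

A given terminal vertex admits (M1) with a given $i$ with probability at least $(1-2\eta)/n$. A given initial vertex is a single-vertex piece off the links with probability $\eta-O(\sigma)$. By Lemma \ref{good}, with probability at least $\eta/3$ it is also joined in Step 4 and has at least $h/2$ $N$-neighbours in $A_0$. By symmetry, it admits (M2) with given $a,a'$ with probability at least $\eta/(6hn)$. Layers are independent. So w.h.p., for each arc of $\mathcal D$, some unit contains at least $n^{-3}2^h$ vertices that admit the corresponding move.

Next we find a flow in $\mathcal D$. By going once around the times, we can add $e_i+e_{i'}$ to $z$ for any $i,i'$ in a common block $D_j$. Arcs of the second kind do the same for $N$. So any two units of $\mathcal U_\nu$ are joined by a directed walk of length at most $2nm$. Let $\Gamma$ be the group of translations with even weight on $N$ and on every $D_j$. It acts freely on $\mathcal D$, and $|\mathcal U_\nu|=m|\Gamma|$. Choose the walks equivariantly under $\Gamma$. Then every arc is used at most $2nm|\mathcal U_\nu|^2/|\Gamma|=2nm^2|\mathcal U_\nu|$ times.

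Let $b^+$ and $b^-$ be the positive and negative parts of $b$. Send $(b^+(z)+b^-(z'))/|\mathcal U_\nu|$ along the walk from $z$ to $z'$. By the claim, the net outflow at $z$ is $b(z)$. Each arc carries at most $4nm^2\max|b|$. Hence there is an integral flow with the same net outflows that carries at most $n^{-\omega(1)}2^h$ on each arc.

For each arc, greedily select the required number of moves, at vertices that are at distance more than $60$ from $X$ and from each other. This is possible because only $n^{O(1)}n^{-\omega(1)}2^h$ vertices of any unit are ever excluded. The selected moves affect distinct paths of $F_0$, all disjoint from $X$. Performing them gives an admissible forest $F_2$ that satisfies (a) and (b).

For (c), fix a unit and a possible sequence of three directions for a bridge. W.h.p., for all such choices, at least $n^{-25}2^h$ bridges start in the unit with these directions. Only $n^{-\omega(1)}2^h$ of them meet $X$ or are affected by a move. So each cell $y$ of time $t$ is joined to the cell $y+e_i+e_l+e_{i'}$ whenever $l\in D_{j(t)}$ and $i,i'\ne l$ lie in a common block. This includes the case $i=i'$. Hence $y$ and $y+e_i+e_{i'}$ have a common neighbour, and these steps connect all cells of time $t$. Every cell of time $t+1$ is joined to one of them.
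\end{proof}

From now on, an \emph{end} is an end of $F_2$. We also assume that the conclusion of Lemma \ref{matching} holds in every unit for $A_0$ and the $H$-arcs, which is true w.h.p. None of these events involves the third extra arcs.

\subsection{Squares}

\begin{defn}
A \emph{square} is a $4$-cycle of $Q^n$ whose vertices are all ends, and which has either four edges with directions in $H$, or two with directions in $H$ and two in $N$.
\end{defn}

A square lies in one cell and has exactly two terminal vertices.

\begin{lem}\label{squares}
In every cell, join two terminal ends if they lie on a common square. The resulting graph is connected.
\end{lem}

\begin{proof}
Fix a unit, and let $Y$ be the set of its vertices that are not ends. By \eqref{smooth}, \eqref{flat}, (X1) and Lemma \ref{balance}(b), we have $\Av^{16}\one_Y\le2\eta$. Ends lie outside $R$. So by Lemma \ref{good}(c) and (R1), each end has at most $3\beta h$ neighbours in $Y$.

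Let $a,a'$ be terminal ends of the unit at distance at most $34$. Fix a sequence of at most $17$ four-cycles of the unit that leads from $a$ to $a'$, in which consecutive cycles share a terminal vertex. Choose $i_1,\dots,i_{16}\in H$ independently and uniformly, and put $w_r=e_{i_1}+\dots+e_{i_{2r}}$.

If $a+w_r$ is an end, then with probability $1-O(\beta)$ the directions $i_{2r+1},i_{2r+2}$ span a square through $a+w_r$ and $a+w_{r+1}$. The same holds for $a'$. Also, with probability $1-O(\eta)$, the translate of the fixed sequence by $w_8$ consists of squares. With positive probability all of this happens, so $a$ and $a'$ are in one component.

Every terminal vertex is within distance $16$ of a terminal end, because $\Av^{16}\one_Y<1$. Hence all terminal ends of the unit are in one component. Finally, only an $O(\eta)$ fraction of each parity class of a unit lies in $Y$. So any two units that differ in one coordinate of $N$ share a square.
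\end{proof}

\subsection{Merging the cycles}

\begin{proof}[Proof of Theorem \ref{main}]
Colour $V$ greedily with at most $n^{41}$ colours so that vertices of the same colour are at distance more than $40$. We process the times $t=1,\dots,m'-1$ in order, and then all other times.

To process $t\in\{1,\dots,m'-1\}$, choose a random colour and reveal the third extra arcs of the vertices of time $t$. \emph{Select} a square of time $t$ if these arcs run around it and its lexicographically least vertex has the chosen colour. Given the past, each square is selected with probability at least $n^{-45}$. A selected square is determined by its least vertex, so those of time $t$ are at distance more than $32$ from each other. In each selected square, \emph{force} two disjoint edges with directions in $H$. At the other times nothing is selected.

In each unit of time $t$, let $A$ be the set of ends that are not on forced edges. We check the conditions of Lemma \ref{matching}.
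\begin{enumerate}[(i)]
\item This follows from Lemma \ref{balance}(a).
\item This follows from (X1), Lemma \ref{balance}(b) and the spacing of the squares.
\item A vertex $v\in A$ lies outside $R$. So it has fewer than $d/10$ $H$-arcs to vertices outside $A_0$, and fewer than $d/10$ to $X$. At most six further neighbours are lost to $X'$ and to forced edges. These lie outside $R$, so by (R2) each receives at most $2\gamma d$ arcs from $v$.
\item This follows from (R2).
\end{enumerate}
Hence $A$ has a perfect matching of $H$-arcs. These are edges of $G$, since ends are rich. Choose such a matching in each unit, using only what has been revealed so far, and add the forced edges. This matches the terminal ends of time $t$ to the initial ends of time $t$, within cells.

After all times have been processed, $F_2$ and the matchings form a $2$-factor of $G$. The advances of the paths on any of its cycles add up to a positive multiple of $m$. So every cycle contains a current path at every time.

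During the process, join two paths of $F_2$ if a matching edge chosen so far connects them, or if they contain the two terminal vertices of a square selected so far. Call the components \emph{classes}. For $1\le t\le m'-1$, let $c_t$ be the number of classes that contain a path current at $t$, just before $t$ is processed. A path current at $t+1$ is either current at $t$ or is matched to such a path. So each class counted by $c_{t+1}$ contains a class counted by $c_t$.

\medskip\noindent\textbf{Claim.}
Suppose that $t+3\le m'-1$ and $c_t\ge2$. Let $C$ be one of the $c_t$ classes. With conditional probability at least $n^{-45}$, the class $C$ merges with another of them by the time $t+2$ has been processed.

\medskip\noindent\emph{Proof of the Claim.}
We keep writing $C$ for the class that contains it at later moments. Call a cell \emph{split} if, just before its time is processed, some but not all of its terminal ends belong to paths of $C$.

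Suppose that $C$ does not merge before $t+2$ is processed, and that no cell of time $t$, $t+1$ or $t+2$ is split. Then each of these cells has its terminal ends all inside $C$ or all outside $C$. A bridge is matched to a terminal end of the cell where it starts. So two of these cells that are joined by a bridge have the same status. By Lemma \ref{balance}(c), all of them have the same status. But each of the $c_t\ge2$ classes contains a path that ends at time $t$, $t+1$ or $t+2$, because advances here are at most three. This is a contradiction.

So either $C$ has already merged, or there is a first time among the three with a split cell. By Lemma \ref{squares}, that cell has a square with exactly one terminal vertex in $C$. This square is selected with conditional probability at least $n^{-45}$, and then $C$ merges. \hfill$\square$

\medskip
The number of classes drops by at least half the number of classes that merge. Hence
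\[
\E(c_{t+3}-1\mid\text{the past})\le(1-n^{-45}/2)(c_t-1).
\]
We have $c_1\le2^n$ and $m'\ge n^{50}$. So w.h.p.\ $c_t=1$ for some $t\le m'-1$.

Form a graph on the cycles of the $2$-factor, in which each selected square joins the cycles that contain its two forced edges. Every cycle contains a path current at $t$, and all these paths lie in one class. So this graph is connected. Take a spanning tree of it. For each square of the tree in turn, replace its two forced edges by its other two edges. The selected squares are vertex-disjoint subgraphs of $G$, and each replacement joins two different cycles into one. The result is a Hamilton cycle of $G$.
\end{proof}

\section{Final Remarks}

Theorems \ref{lower} and \ref{main} determine the threshold up to a factor $1+o(1)$. They do not determine the second order term. We conjecture that $Q^n(k)$ is w.h.p.\ Hamiltonian for $k\ge k_0+C$, where $C$ is an absolute constant.

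The main arcs are needed only for the set $W$. Every other part of the proof uses $O(\eps L)$ arcs per vertex. An improvement therefore calls for a sharper form of Lemma \ref{cover}, and this suggests a deterministic question. Let $W\subset V$ have at most $2^{k-C}$ vertices, and let each vertex of $W$ pick $k$ of its edges. Must the picked edges contain a linear forest in which every vertex of $W$ has degree two?

It would also be interesting to find Hamilton cycles in $k$-out subgraphs of other sparse hosts, such as the middle levels graph. Our times and units rely on the product structure of the cube.

\appendix
\section{Proof of Lemma \ref{matching}}

Inequality \eqref{flat} follows from Hoeffding's bound. The squares of the weights sum to $O(h^{-8})$, so it fails with probability $\exp(-n^{2-o(1)})$.

For $U\subset V(Q^h)$, call an edge or arc \emph{crossing} if it has exactly one end in $U$. Let $\partial U$ be the set of crossing edges. Let $s(v)$ be the fraction of the edges at $v$ that are crossing, and put
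\[
E=\sum_vs(v)=2|\partial U|/h .
\]
Call $U$ \emph{thick} if $s(v)\le1-\beta$ for all $v$. We will show that there are few thick sets, and that every violation of Hall's condition is close to one of them.

\medskip\noindent\textbf{Claim 1.}
If $U$ is thick and $E>0$, then $E\ge2^{\beta h}/h$. The number of thick sets with a given value $E>0$ is $\exp(O(E\sqrt L))$.

\medskip\noindent\emph{Proof of Claim 1.}
By complementing, assume that $u=|U|\le2^{h-1}$. The set $U$ induces a graph of minimum degree at least $\beta h$. So Lemma \ref{iso} gives
\[
u\ge2^{\beta h}\qquad\text{and}\qquad hE/2\ge u\log_2(2^h/u)\ge u .
\]
A vertex of $U$ at distance $r$ from a given $v\in U$ has at most $r$ neighbours at distance $r-1$, and at least $\beta h-r$ neighbours in $U$ at distance $r+1$. Hence the ball of radius $4$ around $v$ contains at least $h^3$ vertices of $U$.

Take a maximal subset of $U$ with pairwise distances at least $9$. It has at most $u/h^3$ elements, so it can be chosen in $e^{o(E)}$ ways. Its $9$-neighbourhood $Y$ has size at most $h^7E$ and contains every vertex with $s(v)>0$.

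Let $2^r\le h<2^{r+1}$. Fix a linear map $\psi:\mathbb F_2^h\to\mathbb F_2^r$ that takes each value on one or two unit vectors. Each fibre of $\psi$ contains one or two neighbours of every vertex. Let $Z$ be the union of $K=\lceil\sqrt L\rceil$ independent uniformly random fibres. Call $v$ \emph{mixed} if it has neighbours both in $Z\cap U$ and in $Z\setminus U$. Call $v$ \emph{misled} if all its edges to $Z$ are crossing.

One fibre contains a neighbour on the other side from $v$ with probability at most $2s(v)$. It contains a neighbour on the same side with probability at least $\beta/2$. So
\[
\P(v\text{ is mixed})\le2Ks(v),\qquad \P(v\text{ is misled})\le2s(v)(1-\beta/2)^{K-1}\le s(v)/4L .
\]
Also $\E|Z\cap U|\le2Ku/h$. By Markov's inequality, some choice of fibres gives $|Z\cap U|\le8Ku/h$, at most $8KE$ mixed vertices, and at most $E/L$ misled vertices.

The set $U$ is determined by the fibres, the set $Z\cap U$, one bit for each mixed vertex, and the set of misled vertices, which lies in $Y$. Given $u$ and $Y$, the number of possibilities is at most
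\[
h^K\cdot(e2^h/u)^{8Ku/h}\cdot2^{8KE}\cdot(eh^7L)^{E/L}=\exp(O(KE)).
\]
There are at most $hE$ values of $u$. \hfill$\square$

\medskip\noindent\textbf{Claim 2.}
With probability $1-o(2^{-n})$ the following hold.
\begin{enumerate}[(a)]
\item Let $U$ be thick, and let $e_0$ be the number of edges from even vertices of $A_0\cap U$ to odd vertices of $A_0\setminus U$. Then at least $de_0/h-\gamma dE$ chosen arcs lead from the first set to the second.
\item Let $U$ be thick, and let $s\le\beta$ on $Z$. Then at most $\gamma d(E+|Z|)$ chosen crossing arcs have an end in $Z$.
\item Let $Z$ be connected with $|Z|>n$, and let it span at most $\beta h|Z|$ edges. Then it spans at most $\gamma d|Z|$ chosen arcs.
\end{enumerate}

\noindent\emph{Proof of Claim 2.}
In (a) and (b) we may assume that $E>0$. For a fixed $U$, the count in (a) has mean $de_0/h\le dE/2$ given $A_0$. So (a) fails with probability at most $e^{-\gamma^2dE}$.

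For (b), split $Z$ into parts. It suffices to prove the bound $\gamma dE$ for sets of at most $2E$ vertices with $0<s\le\beta$. There are at most $(eh)^{2E}=n^{O(E)}$ such sets. For each, the count has mean at most $4\beta dE$. By \eqref{par}, it exceeds $\gamma dE$ with probability at most $(4e\beta/\gamma)^{\gamma dE}=n^{-\omega(E)}$. Since $d\gg\sqrt L$, Claim 1 allows a union bound over $U$ in both (a) and (b).

In (c) the count has mean at most $2\beta d|Z|$, so the failure probability is $n^{-\omega(|Z|)}$. By Lemma \ref{trees}, there are at most $2^h(eh)^{|Z|}$ sets of each size. \hfill$\square$

\medskip
Assume \eqref{flat} and the conclusions of Claim 2, and let $A$ satisfy (i)--(iv). Let $\chi$ equal $1$ on even vertices and $-1$ on odd vertices. For a set $U$, let $e_1$ be the number of crossing edges whose end in $U$ is even, and let $e_2$ be the number of the others. Then $e_1+e_2=hE/2$ and $\langle\chi,\one_U\rangle=(e_1-e_2)/h$.

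\medskip\noindent\textbf{Claim 3.}
If $U$ is thick, $f\ge0$ and $0\le t\le16$, then
\begin{equation}\label{spread}
\langle f,\Av^ts\rangle\le\beta^{-16}\|\Av^{16}f\|_\infty E .
\end{equation}
Moreover,
\begin{equation}\label{imb}
\Delta:=\langle\chi,\one_{U\cap A}\rangle=(1-\eta)(e_1-e_2)/h+o(E).
\end{equation}

\noindent\emph{Proof of Claim 3.}
At a vertex $v$ there are at least $\beta s(v)h^2$ pairs consisting of one crossing and one non-crossing edge. Each pair spans a $4$-cycle, which has a second crossing edge not containing $v$. These edges are distinct, and each meets a neighbour of $v$. So $\beta s\le\Av s$ everywhere. Hence $\Av^ts\le\beta^{-16}\Av^{16}s$, and \eqref{spread} follows because $\Av$ is symmetric.

Put $\alpha=\chi\cdot(\one_A-(1-\eta))$. By (i), $\alpha$ has sum zero. By \eqref{smooth}, \eqref{flat} and (ii), we have $|\Av^{16}\alpha|\le2n^{-3}$ and $\Av^{16}|\alpha|\le3\eta$. Since $|\one_U-\Av\one_U|=s$,
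\[
|\langle\alpha,\one_U\rangle|\le|\langle\Av^{16}\alpha,\one_U\rangle|+\sum_{t=0}^{15}\langle|\alpha|,\Av^ts\rangle\le2n^{-3}\min(|U|,2^h-|U|)+48\beta^{-16}\eta E .
\]
The minimum is at most $hE/2$ by Lemma \ref{iso}. So the right side is $o(E)$, which gives \eqref{imb}. \hfill$\square$

\medskip
Suppose that $A$ has no perfect matching. Then some set $S$ of even vertices of $A$ is joined by chosen arcs, in either direction, to a set $T$ of fewer than $|S|$ vertices of $A$ and to no others in $A$. Choose $U\subset V(Q^h)$ to minimise
\[
|\partial U|/h+(1-2\beta)|Z|,\qquad\text{where } Z=A\cap\big(U\triangle(S\cup T)\big).
\]
Moving one vertex $v$ to the other side changes $|\partial U|/h$ by $1-2s(v)$. So minimality shows that $U$ is thick and that $s\le\beta$ on $Z$. Moving a set $Z'\subset Z$ that spans $e$ edges increases $|\partial U|$ by at most $h|Z'|-2e$. So every such $Z'$ spans at most $\beta h|Z'|$ edges. Apply (iv) and Claim 2(c) to the components of $Z$. It follows that $Z$ spans at most $\gamma d|Z|$ chosen arcs.

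Let $Z_+$ consist of the even vertices of $Z\setminus U$ and the odd vertices of $Z\cap U$. Let $Z_-=Z\setminus Z_+$. Then
\begin{equation}\label{def}
0<|S|-|T|=\Delta+|Z_+|-|Z_-| .
\end{equation}
The even vertices of $Z_+$ lie in $S$, and the odd ones lie outside $T$. No chosen arc joins $S$ to $A\setminus T$. Hence every chosen arc from $Z_+$ into $A$ is crossing or lies inside $Z$. By (iii) and Claim 2(b),
\[
\tfrac d2|Z_+|\le\gamma d(E+|Z|)+\gamma d|Z|,\qquad\text{so}\qquad|Z_+|\le2\gamma E+4\gamma|Z| .
\]
By \eqref{imb} and \eqref{def},
\[
|Z|<\Delta+2|Z_+|\le(\tfrac12+4\gamma+o(1))E+8\gamma|Z| .
\]
Thus $E>0$ and $|Z|\le E$. Then $\Delta>-|Z_+|\ge-6\gamma E$. By \eqref{imb} we get $e_1-e_2\ge-7\gamma hE$, and so $e_1\ge hE/5$.

By \eqref{flat} and \eqref{spread}, only $o(hE)$ crossing edges have an end outside $A_0$. By \eqref{smooth} and \eqref{spread}, at most $h\beta^{-16}n^{-4}E$ vertices of $A\triangle A_0$ have $s>0$. Each of these lies on at most $2hd$ chosen arcs, which gives $o(dE)$ arcs in all. Therefore, by Claim 2(a), at least $dE/6$ chosen arcs lead from even vertices of $A\cap U$ to odd vertices of $A\setminus U$.

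Each of these arcs has an end in $Z$, since otherwise it would join $S$ to $A\setminus T$. But by Claim 2(b) there are at most $2\gamma dE<dE/6$ such arcs. This contradiction proves the lemma. \hfill$\square$

\end{document}
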